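\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\kk{\Bbbk}
\def\ot{\otimes}
\def\pp{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}
\title{The Brown--Goodearl question in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine Noetherian Hopf algebra over a field $\kk$. We prove that if $\Ext^1_H(\kk,H)\neq0$, then $H$ satisfies a polynomial identity and has Gelfand--Kirillov dimension one. Hence every affine Noetherian Hopf algebra of injective dimension one is AS-Gorenstein and Auslander--Gorenstein. This answers the question of Brown and Goodearl for affine Hopf algebras in that dimension. The proof rests on a dichotomy for algebras: an affine domain, or an affine prime Noetherian algebra, with a non-inner derivation $A\to A\ot A$ either has at most linear growth or contains a free left ideal of rank two. As an application, we determine the affine prime Noetherian Hopf algebras of global dimension one over an algebraically closed field of characteristic zero.
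\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an arbitrary field. Algebras are associative unital $\kk$-algebras, \emph{affine} means finitely generated as an algebra, and \emph{Noetherian} means left and right Noetherian. Brown and Goodearl asked whether every Noetherian Hopf algebra $H$ has finite injective dimension \cite{bg,br1}. In its present form \cite[Question 1.1]{br2}, the question is whether $H$ is always AS-Gorenstein and Auslander--Gorenstein. The AS-Gorenstein condition includes the requirement that $\Ext^*_H(\kk,H)$ be one dimensional. This space is then the homological integral of Lu, Wu and Zhang \cite{lwz}, and it determines the Nakayama automorphism of $H$ \cite{bz1}.

Wu and Zhang gave a positive answer for affine Noetherian Hopf algebras satisfying a polynomial identity (PI for short) \cite{wz}. Huang, Tang, Wang and Zhang recently removed the word ``affine'' from this result \cite{htwz}. Further positive answers are collected in \cite{br2}. They concern specific families, or assume a bound on the growth or a suitable filtration. In general, even when the injective dimension is known to be finite, it is not known whether $\Ext^*_H(\kk,H)$ is finite dimensional.

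One may order the problem by the least degree $i$ with $\Ext^i_H(\kk,H)\ne0$. If $i=0$, then $H$ has a nonzero integral, and it is finite dimensional by a theorem of Sweedler \cite{sw}. As far as we know, the case $i=1$ has been open, even for affine $H$ of injective dimension one. We settle it for affine Hopf algebras (see Theorem \ref{main}).

\begin{thm}\label{in1}
For an affine Noetherian Hopf algebra $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Ext^1_H(\kk,H)\neq0$;
\item[(ii)] $H$ has injective dimension one;
\item[(iii)] $H$ has Gelfand--Kirillov dimension one.
\end{enumerate}
When they hold, $H$ is PI, AS-Gorenstein, Auslander--Gorenstein and GK-Cohen--Macaulay.
\end{thm}

That (iii) implies all the other assertions follows from \cite{ssw} and \cite{wz}. The new part is that a homological condition forces (iii).

We draw two conclusions from Theorem \ref{in1}. The first concerns classification. Over an algebraically closed field of characteristic zero, the affine prime Hopf algebras of finite global dimension and Gelfand--Kirillov dimension one were classified by Brown and Zhang \cite{bz2} and by Wu, Liu and Ding \cite{wld}. Their list turns out to contain every affine prime Noetherian Hopf algebra of global dimension one (Corollary \ref{her}). The second concerns the next dimension: if $H$ has injective dimension two, then $\Ext^i_H(\kk,H)$ is nonzero only for $i=2$ (Corollary \ref{two}).

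For a finitely generated group $G$, the condition $\Ext^1_{\kk G}(\kk,\kk G)\neq 0$ says that $G$ has more than one end. By Stallings' theorem \cite{st}, such a group is virtually cyclic or contains a free group of rank two. For an algebra $A$, we replace the existence of several ends by the existence of a non-inner derivation $A\to A\ot A$, and we obtain the same alternative (see Theorem \ref{alt}).

\begin{thm}\label{in2}
Let $A$ be an affine algebra which is a domain or is prime Noetherian. If $\HH^1(A,A\ot A)\neq0$, then either $A$ has at most linear growth, or $A$ contains a free left ideal of rank two.
\end{thm}

The derivation yields operators that shorten elements of $A$ and commute with right multiplications up to finite rank. They play the role of the transductions of a free algebra in Cohn's theory \cite{co}. We combine them with a lemma of Amitsur \cite{am} on locally linearly dependent operators.

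Theorem \ref{in2} is proved in Section \ref{s2}. In Section \ref{s3} we untwist the bimodule $H\ot H/\pp$, for a minimal prime $\pp$ of $H$, to produce the required derivation on $H/\pp$. The Brown--Goodearl question remains open in dimensions greater than one, and we do not treat non-affine Hopf algebras. The examples in Section \ref{s4} show where the method stops.

\section{Preliminaries}\label{s1}

We write $\ot$ for $\ot_\kk$. The product of subspaces of an algebra is the span of the products of their elements. For a module $X$, let $X_{\rm fin}$ be the sum of its finite dimensional submodules. The counit and the antipode of a Hopf algebra are $\varepsilon$ and $S$, and the coproduct is written $h\mapsto h_1\ot h_2$.

\subsection{Derivations}
Let $R$ be an algebra and $M$ an $R$-bimodule. Then $\HH^0(R,M)$ consists of the elements $\xi\in M$ with $r\xi=\xi r$ for all $r\in R$, and $\HH^1(R,M)$ is the space of derivations $R\to M$ modulo the inner ones $r\mapsto \xi r-r\xi$. An exact sequence $0\to M'\to M\to M''\to0$ of bimodules gives an exact sequence
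\begin{equation}\label{les}
\HH^0(R,M'')\to\HH^1(R,M')\to\HH^1(R,M)\to\HH^1(R,M'').
\end{equation}
If $X$ is a left and $Y$ a right $R$-module, then $X\ot Y$ always carries the bimodule structure $r(x\ot y)r'=rx\ot yr'$.

\begin{lem}\label{fin}
Let $X$ be a left and $Y$ a right $R$-module.
\begin{enumerate}
\item[(i)] If $X_{\rm fin}=0$ or $Y_{\rm fin}=0$, then $\HH^0(R,X\ot Y)=0$.
\item[(ii)] Let $J$ be an ideal which is finitely generated as a left ideal. If $Y_{\rm fin}=0$, then every bimodule map $J\to X\ot Y$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $\xi\in\HH^0(R,X\ot Y)$ as $\sum x_i\ot y_i$, with both families linearly independent. The equality $\sum rx_i\ot y_i=\sum x_i\ot y_ir$ shows that the $x_i$ span a submodule of $X$ and the $y_i$ span a submodule of $Y$. Hence $\xi=0$.

(ii) Let $M$ be the image, and let $Y_0$ be the span of the elements $(\psi\ot\id)(m)$ with $\psi\in X^*$ and $m\in M$. Since $M$ is a finitely generated left module, $Y_0$ is finite dimensional. Since $M$ is a right submodule, so is $Y_0$. Hence $Y_0=0$ and $M=0$.
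\end{proof}

\subsection{A uniform primeness condition}

\begin{defn}
A nonzero algebra $A$ satisfies \emph{condition} (U) if there is a finite dimensional subspace $T\subseteq A$ with the following property: for every nonzero $y\in A$, the space $TyT$ contains an element $z$ such that left multiplication by $z$ is injective on $A$.
\end{defn}

\begin{lem}\label{U}
Domains and prime Noetherian algebras satisfy {\rm(U)}.
\end{lem}
\begin{proof}
For a domain take $T=\kk$. Let $A$ be prime Noetherian. By Goldie's theorem, $A$ is a two-sided order in a matrix ring $Q$ over a division ring. Let $e_{ij}$ be the matrix units. There are regular elements $t,t'\in A$ such that all $te_{ij}$ and $e_{ij}t'$ lie in $A$. Let $T$ be their span. If the $(i,j)$ entry $y_{ij}$ of $y$ is nonzero, then
$$\sum_l te_{li}\,y\,e_{jl}t'=t\,{\rm diag}(y_{ij},\dots,y_{ij})\,t'$$
belongs to $TyT$ and is a unit of $Q$.
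\end{proof}

\subsection{Locally linearly dependent operators}
The next lemma goes back to Amitsur \cite{am}; see also \cite{bs}. We include a proof that covers all fields.

\begin{lem}\label{ami}
Let $L_1,\dots,L_m:E\to E'$ be linear maps, with $E$ finite dimensional. Suppose that $L_1w,\dots,L_mw$ are linearly dependent for every $w\in E$. Then $\sum\lambda_iL_i$ has rank less than $m$ for some scalars $\lambda_i$, not all zero.
\end{lem}
\begin{proof}
Suppose first that $\kk$ has $q<\infty$ elements. The kernels of the $q^m-1$ nontrivial combinations cover $E$. One of them therefore has more than $q^{-m}|E|$ elements, so its codimension is less than $m$.

Let $\kk$ be infinite. The case $m=1$ is clear. By induction we may assume that $L_1w_0,\dots,L_{m-1}w_0$ are independent for some $w_0$. Let $Z$ be their span. After subtracting a combination of the other maps from $L_m$, we have $L_mw_0=0$. Suppose that $L_mw\notin Z$ for some $w$. Choose a linear map $E'\to\kk^m$ sending $L_1w_0,\dots,L_{m-1}w_0,L_mw$ to the standard basis. The determinant of the images of the vectors $L_i(w+\lambda w_0)$ is a monic polynomial in $\lambda$, and it vanishes for all $\lambda\in\kk$. This is impossible. So $L_m(E)\subseteq Z$.
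\end{proof}

\subsection{Gorenstein Hopf algebras}
A Noetherian algebra $R$ has \emph{injective dimension} $d$ if both ${}_RR$ and $R_R$ do. The \emph{grade} of a module $M$ is $j(M)=\inf\{i\mid \Ext^i_R(M,R)\neq0\}$.

\begin{defn}
Let $H$ be a Noetherian Hopf algebra of injective dimension $d<\infty$. Each of the following conditions is imposed on both sides.
\begin{enumerate}
\item[(i)] $H$ is \emph{AS-Gorenstein} if $\Ext^i_H(\kk,H)$ is zero for $i\neq d$ and one dimensional for $i=d$.
\item[(ii)] $H$ is \emph{Auslander--Gorenstein} if $j(N)\geq i$ for every finitely generated module $M$, every $i$ and every submodule $N$ of $\Ext^i_H(M,H)$.
\item[(iii)] $H$ is \emph{GK-Cohen--Macaulay} if $j(M)+\GK M=\GK H<\infty$ for every finitely generated module $M\ne0$.
\end{enumerate}
\end{defn}

We shall use the following known results.

\begin{lem}\label{known}
\begin{enumerate}
\item[(i)] \cite{ls,sw} A finite dimensional Hopf algebra is self-injective. An infinite dimensional Hopf algebra has no nonzero finite dimensional one-sided ideal.
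\item[(ii)] \cite{ssw} An affine algebra of Gelfand--Kirillov dimension at most one is PI. If it is prime, it is also Noetherian.
\item[(iii)] \cite[Theorems 0.1 and 0.2]{wz} An affine Noetherian PI Hopf algebra $H$ is AS-Gorenstein, Auslander--Gorenstein and GK-Cohen--Macaulay. In particular, $\injdim H=j(\kk)=\GK H$.
\end{enumerate}
\end{lem}

\begin{lem}\label{nonzero}
Let $R$ be Noetherian of finite injective dimension, and let $M\neq0$ be a finitely generated left module. Then $\Ext_R^i(M,R)\neq0$ for some $i$.
\end{lem}
\begin{proof}
This is standard. Let $P_\bullet$ be a resolution of $M$ by finitely generated projective modules. If all the Ext groups vanish, then $\Hom_R(P_\bullet,R)$ is an exact complex of projective right modules. As $R_R$ has finite injective dimension, this complex stays exact under $\Hom_R(-,R)$, by dimension shifting. So $P_\bullet$ is exact, and $M=0$.
\end{proof}

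\section{Derivations into $A\ot A$ and growth}\label{s2}

In this section $A$ is an affine algebra satisfying (U), and $\theta:A\to A\ot A$ is a derivation which is not inner.

Fix a finite dimensional generating subspace $V$ of $A$ containing $1$. Put $V_m=V^m$ for $m\geq1$, $V_0=\kk$, and $V_m=0$ for $m<0$. Choose integers $c,e\geq0$ such that $\theta(V)\subseteq V_c\ot V_c$ and (U) holds with $T=V_e$. Set
$$s=3e+2,\qquad W=V_{3c+s},\qquad D=\dim W.$$
Fix also a basis $\{t_l\}$ of $V_e$. It has at most $D$ elements, and every element of $V_eyV_e$ has the form $\sum_lu_lyt_l$ with $u_l\in V_e$.

\begin{lem}\label{length}
For all $m,j\geq0$ we have
$$\theta(V_m)\subseteq A\ot V_{m+c},\qquad \theta(V_m)\subseteq V_{2c+j}\ot A+A\ot V_{m-j}.$$
\end{lem}
\begin{proof}
By the Leibniz rule, $\theta(V_m)\subseteq\sum_{i=1}^mV_{i-1+c}\ot V_{m-i+c}$. This gives the first inclusion. If $i\leq c+j$, then $i-1+c\leq 2c+j$. Otherwise $m-i+c\leq m-j$. This gives the second.
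\end{proof}

Until the proof of Theorem \ref{alt}, we fix an integer $n\geq s$ and put $F=V_{n-s}$. The constants $c,e,s,D$ do not depend on $n$. The sign $\equiv$ denotes congruence modulo $A\ot F$. Taking $j=1$ and $j=c+s$ in Lemma \ref{length}, we obtain
\begin{align}
\theta(V_m)&\subseteq W\ot A+A\ot V_{m-1}\qquad(m\geq0),\label{e1}\\
\theta(V_{n+c})&\subseteq W\ot A+A\ot F.\label{e2}
\end{align}

\begin{defn}
\begin{enumerate}
\item[(i)] An \emph{approximation of defect $b$} is a triple $(P,\xi,E)$, where $P$ is a subspace of $W$, $\xi\in W\ot A$, and $E$ is a subspace of $V_n$ of codimension at most $b$, such that
$$\theta(w)-\xi w\in P\ot A+A\ot F\quad\text{for all }w\in E.$$
\item[(ii)] The integer $n$ is \emph{$b$-degenerate} if $yE'\subseteq F$ for some nonzero $y\in A$ and some subspace $E'$ of $V_{n-e-1}$ of codimension at most $b$.
\end{enumerate}
\end{defn}

By (\ref{e2}), the triple $(W,0,V_n)$ is an approximation of defect $0$. We shall shrink $P$ step by step, until we find a free left ideal or find that $n$ is degenerate. We first show that degeneracy bounds the growth.

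\begin{lem}\label{growth}
If $n$ is $b$-degenerate, then $\dim V_{n-2e-1}-\dim V_{n-2e-2}\leq Db$.
\end{lem}
\begin{proof}
Let $y$ and $E'$ be as in the definition. By (U), left multiplication by some $z=\sum_lu_lyt_l$, with $u_l\in V_e$, is injective. The elements $w\in V_{n-2e-1}$ such that $t_lw\in E'$ for all $l$ form a subspace of codimension at most $Db$. Multiplication by $z$ embeds this subspace in $V_eF=V_{n-2e-2}$.
\end{proof}

The next lemma is the only place where we use that $\theta$ is not inner.

\begin{lem}\label{ann}
Let $(P,\xi,E)$ be an approximation of defect $b$. If $yP=0$ for some nonzero $y\in A$, then $n$ is $2Db$-degenerate.
\end{lem}
\begin{proof}
We have $y\theta(w)\equiv y\xi w$ for $w\in E$. Choose $z=\sum_lu_lyt_l$ as in (U). The subspace
$$E_1=\{w\in V_{n-e}\mid t_lw\in E\text{ for all }l\}$$
has codimension at most $Db$ in $V_{n-e}$. For $w\in E_1$,
$$yt_l\theta(w)=y\theta(t_lw)-y\theta(t_l)w\equiv y(\xi t_l-\theta(t_l))w.$$
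Therefore $z\theta(w)\equiv\zeta w$, where $\zeta=\sum_lu_ly(\xi t_l-\theta(t_l))$. Let $\pi:A\to A$ be a linear map with $\pi(za)=a$ for all $a\in A$, and put $\xi'=(\pi\ot\id)(\zeta)$. The map $\pi\ot\id$ is right $A$-linear and preserves $A\ot F$. So
\begin{equation}\label{e3}
\theta(w)\equiv\xi'w\quad\text{for all }w\in E_1.
\end{equation}

Since $\theta$ is not inner and $V$ generates $A$, there is $v\in V$ such that
$$\eta=\theta(v)+v\xi'-\xi'v\neq0.$$
Let $E_2$ consist of the elements $w\in V_{n-e-1}$ with $w\in E_1$ and $vw\in E_1$. It has codimension at most $2Db$ in $V_{n-e-1}$. For $w\in E_2$, (\ref{e3}) gives
$$\eta w\equiv\theta(v)w+v\theta(w)-\theta(vw)=0.$$
Choose $\psi\in A^*$ with $y'=(\psi\ot\id)(\eta)\neq0$. Then $y'E_2\subseteq F$.
\end{proof}

Now let $(P,\xi,E)$ be an approximation such that $P$ has zero left annihilator in $A$. Put
$$X=\{x\in A\mid xP\subseteq W\}.$$
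This space embeds in $\Hom_\kk(P,W)$, so $\dim X\leq D^2$. Choose a subspace $Y\supseteq X$ of $A$ with $\xi\in W\ot Y$ and $\dim Y\leq D^2+D$. Let $\{p_j\}$ be a basis of $P$ and $\{y_h\}$ a basis of $Y$. There are unique linear maps $\partial_j:E\to A/F$ such that
\begin{equation}\label{e4}
\theta(w)-\xi w=\sum_jp_j\ot\partial_j(w)\quad\text{in }A\ot A/F.
\end{equation}

\begin{prop}\label{free}
With this notation, let $a_1,a_2\in E$. Suppose that the family of all vectors
$$\partial_j(a_i),\qquad y_ha_i+F\qquad(i=1,2)$$
is linearly independent in $A/F$. Then $Aa_1+Aa_2$ is a free left module with basis $a_1,a_2$.
\end{prop}
\begin{proof}
Consider the space
$$B=\{(x_1,x_2)\in A\oplus A\mid x_1a_1+x_2a_2\in V_{n+c}\}.$$
We prove by induction on $m$ that $B\cap(V_m\oplus V_m)\subseteq X\oplus X$. This is trivial for $m=-1$. Let $m\geq0$, let $(x_1,x_2)\in B\cap(V_m\oplus V_m)$, and put $u=x_1a_1+x_2a_2$. Then
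\begin{equation}\label{e5}
\theta(u)=\sum_i\theta(x_i)a_i+\sum_ix_i\theta(a_i).
\end{equation}

For $\psi\in A^*$ vanishing on $W$, set $T_\psi=(\psi\ot\id)\circ\theta:A\to A$. By (\ref{e1}), $T_\psi(V_r)\subseteq V_{r-1}$ for every $r$. Apply $\psi\ot\id$ to (\ref{e5}). The left hand side is sent into $V_{n+c}$, since $u\in V_{n+c}$. So is the last sum, since $\theta(a_i)\in A\ot V_{n+c}$ by Lemma \ref{length}. Hence $\sum_iT_\psi(x_i)a_i\in V_{n+c}$, that is,
$$(T_\psi(x_1),T_\psi(x_2))\in B\cap(V_{m-1}\oplus V_{m-1}).$$
By the induction hypothesis, $T_\psi(x_i)\in X$. This holds for all $\psi$ vanishing on $W$, so
\begin{equation}\label{e6}
\theta(x_i)\in W\ot A+A\ot X.
\end{equation}

Put $G=F+Ya_1+Ya_2$ and read (\ref{e5}) in $A/W\ot A/G$. The term $\theta(u)$ vanishes by (\ref{e2}), and the terms $\theta(x_i)a_i$ vanish by (\ref{e6}). The elements $x_i\xi a_i$ vanish as well, because $\xi\in W\ot Y$. By (\ref{e4}), what remains is
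$$\sum_{i,j}x_ip_j\ot\partial_j(a_i)=0\quad\text{in }A/W\ot A/G.$$
By hypothesis the vectors $\partial_j(a_i)$ are independent in $A/G$. Thus $x_ip_j\in W$ for all $i,j$, which means that $x_1,x_2\in X$. The induction is complete.

Finally, suppose that $x_1a_1+x_2a_2=0$. Then $(x_1,x_2)\in B$, so $x_1,x_2\in X\subseteq Y$. Since the vectors $y_ha_i$ are independent, $x_1=x_2=0$.
\end{proof}

\begin{lem}\label{step}
Suppose that $A$ has no free left ideal of rank two. Let $(P,\xi,E)$ be an approximation of defect $b$ such that $P$ has zero left annihilator. Then either $n$ is $(b+6D^2)$-degenerate, or there is an approximation $(P',\xi',E')$ of defect $b+6D^2$ with $\dim P'=\dim P-1$.
\end{lem}
\begin{proof}
Consider the linear maps $E\oplus E\to A/F$ which send $(a_1,a_2)$ to $\partial_j(a_i)$ and to $y_ha_i+F$. Their number is $2(\dim P+\dim Y)\leq6D^2$. By Proposition \ref{free}, their values at every point are linearly dependent. By Lemma \ref{ami}, a nontrivial combination of them has rank less than $6D^2$. Restrict this combination to a copy of $E$ for which the coefficients are not all zero. We obtain $\lambda\in P^*$ and $y\in Y$, not both zero, such that
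$$E'=\Big\{w\in E\ \Big|\ \sum_j\lambda(p_j)\partial_j(w)+yw=0\text{ in }A/F\Big\}$$
has codimension at most $b+6D^2$ in $V_n$.

If $\lambda=0$, then $y\neq0$ and $y(E'\cap V_{n-e-1})\subseteq F$. So $n$ is $(b+6D^2)$-degenerate.

If $\lambda\neq0$, choose $p\in P$ with $\lambda(p)=1$. Put $P'=\ker\lambda$ and $\xi'=\xi-p\ot y\in W\ot A$. For $w\in E'$, the image of $\theta(w)-\xi'w$ in $A\ot A/F$ is
$$\sum_jp_j\ot\partial_j(w)+p\ot (yw+F).$$
This element of $P\ot A/F$ is killed by $\lambda\ot\id$, so it lies in $P'\ot A/F$. Hence $(P',\xi',E')$ is an approximation.
\end{proof}

\begin{thm}\label{alt}
Let $A$ be an affine algebra satisfying {\rm(U)}, with $\HH^1(A,A\ot A)\neq0$. Then either $A$ contains a free left ideal of rank two, or $\dim V_m$ is bounded by a linear function of $m$.
\end{thm}
\begin{proof}
Assume that there is no free left ideal of rank two, and fix $n\geq s$. Start from the approximation $(W,0,V_n)$, and apply Lemma \ref{step} as long as the left annihilator of $P$ is zero and no degeneracy has been found. The zero subspace has nonzero left annihilator, so the lemma is applied at most $D$ times. At the end, either $n$ is $6D^3$-degenerate, or we have an approximation of defect $6D^3$ to which Lemma \ref{ann} applies. In both cases $n$ is $12D^4$-degenerate. By Lemma \ref{growth},
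$$\dim V_{n-2e-1}-\dim V_{n-2e-2}\leq12D^5.$$
This holds for every $n\geq s$, and $D$ does not depend on $n$.
\end{proof}

Together with Lemma \ref{U}, this proves Theorem \ref{in2}.

\section{Hopf algebras of dimension one}\label{s3}

\subsection{Passing to prime factors}
We begin with the usual translation between Hochschild cohomology and the cohomology of the trivial module, as used for instance in \cite{bz1}.

\begin{lem}\label{untwist}
Let $H$ be a Hopf algebra with $\Ext^1_H(\kk,H)\neq0$. Then $\HH^1(H,H\ot Y)\neq0$ for every nonzero right $H$-module $Y$.
\end{lem}
\begin{proof}
For a bimodule $M$, let $M_{\rm ad}$ be $M$ with the left action $h\cdot m=h_1mS(h_2)$. The formulas $\gamma(h)=d(h_1)S(h_2)$ and $d(h)=\gamma(h_1)h_2$ give a bijection between derivations $d:H\to M$ and maps $\gamma:H\to M_{\rm ad}$ with $\gamma(gh)=g\cdot\gamma(h)+\gamma(g)\varepsilon(h)$. Inner derivations correspond to coboundaries. Hence $\HH^1(H,M)\cong\Ext^1_H(\kk,M_{\rm ad})$.

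Let $H$ act on $H\ot Y$ by left multiplication on the first factor. The map
$$H\ot Y\to(H\ot Y)_{\rm ad},\qquad h\ot y\mapsto h_1\ot yS(h_2),$$
is $H$-linear, with inverse $h\ot y\mapsto h_1\ot yS^2(h_2)$. So $(H\ot Y)_{\rm ad}$ is a nonzero free module, and it has $H$ as a direct summand.
\end{proof}

A Noetherian Hopf algebra need not be prime, or even semiprime. The following proposition deals with this. The second step of its proof is an ideal invariance argument in the manner of \cite{kls}.

\begin{prop}\label{prime}
Let $R$ be a Noetherian algebra with no nonzero finite dimensional left ideal. Let $\pp$ be a minimal prime such that $A=R/\pp$ is infinite dimensional. If $\HH^1(R,R\ot A)\neq0$, then $\HH^1(A,A\ot A)\neq0$.
\end{prop}
\begin{proof}
Let $Q$ be the Goldie quotient ring of $A$. A finite dimensional right ideal of $A$ is annihilated by an ideal of finite codimension, and that ideal is nonzero. Since $A$ is prime, we get $(A_A)_{\rm fin}=0$.

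\emph{Step 1. Let $X$ be a left $R$-module with $X_{\rm fin}=0$, and suppose that $JX=0$ for an ideal $J\not\subseteq\pp$. Then $\HH^1(R,X\ot A)=0$.}

Let $d:R\to X\ot A$ be a derivation. Its restriction to $J$ is right $R$-linear. Its restriction to $J\cap\pp$ is a bimodule map, and hence is zero by Lemma \ref{fin}(ii). So $d$ induces a right $A$-linear map on the nonzero ideal $\bar J=(J+\pp)/\pp$ of $A$. This ideal contains a regular element, so $\bar J\ot_AQ=Q$. Therefore there is $\xi\in X\ot Q$ with $d(a)=\xi a$ for all $a\in J$. For $r\in R$ and $a\in J$,
$$d(r)a=d(ra)-rd(a)=(\xi r-r\xi)a.$$
Taking $a$ regular modulo $\pp$, we find $d(r)=\xi r-r\xi$. Thus the image of $\xi$ lies in $\HH^0(R,X\ot Q/A)$, which is zero by Lemma \ref{fin}(i). So $\xi\in X\ot A$, and $d$ is inner.

\emph{Step 2. A series of ideals.}

Choose minimal primes $\pp_1,\dots,\pp_m$, with repetitions allowed, whose product is zero. Put $N_0=R$, $N_j=\pp_1\cdots\pp_j$ and $I_j=\{r\in R\mid N_jr=0\}$. Then $0=I_0\subseteq I_1\subseteq\dots\subseteq I_m=R$ are ideals, and $\pp_jI_j\subseteq I_{j-1}$.

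The left module $R/I_j$ has no nonzero finite dimensional submodule. Indeed, if $r+I_j$ lies in a finite dimensional submodule, then $N_jLr=0$ for an ideal $L$ of finite codimension. The space $N_j/N_jL$ is a finitely generated right $R/L$-module, so it is finite dimensional. It maps onto the left ideal $N_jr$. Hence $N_jr=0$, and $r\in I_j$.

By (\ref{les}), some factor $X=I_j/I_{j-1}$ satisfies $\HH^1(R,X\ot A)\neq0$. We have just seen that $X_{\rm fin}=0$ as a left module. Step 1 gives $\pp_j\subseteq\pp$, so $\pp_j=\pp$.

\emph{Step 3. Conclusion.}

Now $X$ is an $A$-$R$-bimodule, finitely generated on each side. Let $X'$ be its torsion submodule as a left $A$-module. It is a sub-bimodule. A regular element of $A$ kills a finite set of right generators of $X'$, and hence kills $X'$. So the left annihilator of $X'$ in $R$ is not contained in $\pp$. By Step 1, $\HH^1(R,X'\ot A)=0$. By (\ref{les}), the module $X''=X/X'$ satisfies $\HH^1(R,X''\ot A)\neq0$.

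A finitely generated torsionfree module over a prime Noetherian ring embeds in a free module of finite rank \cite[Chapter 7]{gw}. Let $X''\subseteq A^t$. By Lemma \ref{fin}(i), $\HH^0(R,(A^t/X'')\ot A)=0$. So $\HH^1(R,X''\ot A)$ embeds in $\HH^1(R,A\ot A)^t$, and there is a non-inner derivation $R\to A\ot A$. Its restriction to $\pp$ is a bimodule map, which is zero by Lemma \ref{fin}(ii). It therefore induces a non-inner derivation $A\to A\ot A$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $H$ be an affine Noetherian Hopf algebra. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Ext^1_H(\kk,H)\neq0$;
\item[(ii)] $\injdim H=1$;
\item[(iii)] $\GK H=1$.
\end{enumerate}
When they hold, $H$ is PI, AS-Gorenstein, Auslander--Gorenstein and GK-Cohen--Macaulay.
\end{thm}
\begin{proof}
Under each of the three conditions $H$ is infinite dimensional, and so has no nonzero finite dimensional left ideal (Lemma \ref{known}(i)).

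Assume (i). Let $\pp$ be a minimal prime of $H$ and $A=H/\pp$. If $A$ is finite dimensional, it is PI. Otherwise $\HH^1(H,H\ot A)\neq0$ by Lemma \ref{untwist}, and so $\HH^1(A,A\ot A)\neq0$ by Proposition \ref{prime}. The algebra $A$ satisfies (U) by Lemma \ref{U}. It has finite left uniform dimension, so it has no free left ideal of rank two. Theorem \ref{alt} gives $\GK A\leq1$, and $A$ is PI by Lemma \ref{known}(ii).

There are finitely many minimal primes, and their intersection is nilpotent. Hence $H$ is PI. By Lemma \ref{known}(iii), $H$ has the three homological properties in the statement, and $\Ext^i_H(\kk,H)$ is nonzero only for $i=\injdim H=\GK H$. This proves (ii) and (iii).

Assume (ii). Then $\Ext^i_H(\kk,H)=0$ for $i\geq2$. Also $\Hom_H(\kk,H)=0$. So (i) holds by Lemma \ref{nonzero}.

Assume (iii). Then $H$ is PI by Lemma \ref{known}(ii), and $j(\kk)=1$ by Lemma \ref{known}(iii). So (i) holds.
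\end{proof}

\begin{rem}
Sciandra proved that a left or right Noetherian Hopf algebra has bijective antipode \cite[Theorem 6.1 and Corollary 6.2]{sc}. Such an algebra is isomorphic to its opposite. In Theorem \ref{main} it is therefore enough to impose the Noetherian condition, and condition (i) or (ii), on one side.
\end{rem}

\begin{cor}\label{her}
An affine Noetherian Hopf algebra $H$ of global dimension one is AS-Gorenstein and PI, of Gelfand--Kirillov dimension one. Suppose in addition that $H$ is prime and that $\kk$ is algebraically closed of characteristic zero. Then $H$ is one of the following: $\kk[x]$, $\kk[x^{\pm1}]$, the group algebra of the infinite dihedral group, an infinite dimensional Taft algebra, a generalized Liu algebra, or an algebra $D(m,d,\xi)$ of \cite{wld}.
\end{cor}
\begin{proof}
For a Noetherian ring of finite global dimension, the global and injective dimensions agree. So Theorem \ref{main} applies. By \cite{bz2,wld}, the algebras listed are all the affine prime Hopf algebras of finite global dimension and Gelfand--Kirillov dimension one over such a field.
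\end{proof}

\begin{cor}\label{two}
Let $H$ be an affine Noetherian Hopf algebra of injective dimension two. Then $\Ext^i_H(\kk,H)\neq0$ if and only if $i=2$.
\end{cor}
\begin{proof}
The group vanishes for $i=0$ by Lemma \ref{known}(i), for $i=1$ by Theorem \ref{main}, and for $i>2$ by hypothesis. It is nonzero for $i=2$ by Lemma \ref{nonzero}.
\end{proof}

For domains we obtain a statement with no chain condition.

\begin{cor}\label{dom}
Let $H$ be an affine Hopf algebra which is a domain, with $\Ext^1_H(\kk,H)\neq0$. Then either $H$ contains a free left ideal of rank two, or $H$ is Noetherian and PI, with $\GK H=1$ and $\dim\Ext^1_H(\kk,H)=1$.
\end{cor}
\begin{proof}
By Lemma \ref{untwist}, $\HH^1(H,H\ot H)\neq0$. If there is no free left ideal of rank two, then $\GK H\leq1$ by Theorem \ref{alt}. Then $H$ is Noetherian by Lemma \ref{known}(ii), and Theorem \ref{main} applies.
\end{proof}

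\section{Examples}\label{s4}

The first example shows that condition (U) in Theorem \ref{alt} cannot be weakened to primeness.

\begin{eg}
Let $A=\kk\langle x,y\rangle/(xy-1)$. This algebra is affine and prime, and has quadratic growth. It has no free left ideal of rank two, because a basis of such an ideal inside $V_n$ would give $\dim V_{m+n}\geq2\dim V_m$ for all $m$. The formulas
$$\theta(x)=-x\ot x,\qquad\theta(y)=1\ot1$$
define a derivation $A\to A\ot A$. Let $\chi:A\to\kk$ be the character with $\chi(x)=\chi(y)=1$. Then $\chi\ot\chi$ kills the values of every inner derivation, but it does not kill $\theta(y)$. So $\HH^1(A,A\ot A)\neq0$.
\end{eg}

The second example shows that Theorem \ref{alt} fails for non-affine algebras. This is why we assume $H$ affine. It is not known whether every Noetherian Hopf algebra is affine; see \cite{htwz}.

\begin{eg}
Let $K$ be the free skew field on $x,y$. It is a universal localization of $\kk\langle x,y\rangle$ \cite{co}, so the assignment $\theta(x)=1\ot1$, $\theta(y)=0$ extends to a derivation $K\to K\ot K$. If $\theta$ were inner, given by $\xi$, then $\xi\in\HH^0(\kk[y],K\ot K)$. This space is zero by Lemma \ref{fin}(i), whereas $\theta\neq0$. So $\HH^1(K,K\ot K)\neq0$. Yet $K$ is a domain of infinite Gelfand--Kirillov dimension with no free left ideal of rank two.
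\end{eg}

The last example shows that Corollary \ref{dom} has no analogue in degree two.

\begin{eg}
Let $G=\langle a,t\mid tat^{-1}=a^2\rangle$. The group algebra $\kk G$ is a skew Laurent extension of the commutative domain $\kk[\mathbb Z[1/2]]$. It is therefore an affine Ore domain. The Cayley complex of $G$ is the product of a trivalent tree and a line, and $\Ext^2_{\kk G}(\kk,\kk G)$ is its second cohomology with compact supports. This space is infinite dimensional.

The algebra $\kk G$ is not Noetherian. For domains, our argument in dimension one uses only the Ore condition. A proof in dimension two would have to use more of the Noetherian hypothesis.
\end{eg}

\begin{thebibliography}{99}

\bibitem{am} S. A. Amitsur, \emph{Generalized polynomial identities and pivotal monomials}, Trans. Amer. Math. Soc. \textbf{114} (1965), 210--226.

\bibitem{bs} M. Bre\v{s}ar and P. \v{S}emrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1257--1275.

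\bibitem{br1} K. A. Brown, \emph{Representation theory of Noetherian Hopf algebras satisfying a polynomial identity}, Contemp. Math. \textbf{229} (1998), 49--79.

\bibitem{br2} K. A. Brown, \emph{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

\bibitem{bg} K. A. Brown and K. R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra \textbf{198} (1997), 240--265.

\bibitem{bz1} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra \textbf{320} (2008), 1814--1850.

\bibitem{bz2} K. A. Brown and J. J. Zhang, \emph{Prime regular Hopf algebras of GK-dimension one}, Proc. London Math. Soc. (3) \textbf{101} (2010), 260--302.

\bibitem{co} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

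\bibitem{gw} K. R. Goodearl and R. B. Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem{htwz} H. Huang, X. Tang, X. Wang and J. J. Zhang, \emph{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

\bibitem{kls} G. Krause, T. H. Lenagan and J. T. Stafford, \emph{Ideal invariance and Artinian quotient rings}, J. Algebra \textbf{55} (1978), 145--154.

\bibitem{ls} R. G. Larson and M. E. Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem{lwz} D.-M. Lu, Q.-S. Wu and J. J. Zhang, \emph{Homological integral of Hopf algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4945--4975.

\bibitem{sc} A. Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem{ssw} L. W. Small, J. T. Stafford and R. B. Warfield, Jr., \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

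\bibitem{st} J. R. Stallings, \emph{Group Theory and Three-Dimensional Manifolds}, Yale University Press, 1971.

\bibitem{sw} M. E. Sweedler, \emph{Integrals for Hopf algebras}, Ann. of Math. (2) \textbf{89} (1969), 323--335.

\bibitem{wld} J. Wu, G. Liu and N. Ding, \emph{Classification of affine prime regular Hopf algebras of GK-dimension one}, Adv. Math. \textbf{296} (2016), 1--54.

\bibitem{wz} Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

\end{thebibliography}

\end{document}
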